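\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rema*}{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\title{Sharp error estimates for the time-slicing approximation of Feynman path integrals on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which the time-slicing approximation of the Feynman path integral converges to the Schr\"odinger propagator on a manifold of bounded geometry. The upper and lower bounds match for every Sobolev index and every loss of derivatives, uniformly in the Planck constant. For partitions of size at most $\delta$ and a loss of $s\geq 0$ derivatives, the worst error is comparable to $\delta^s+\hbar\delta^2+\hbar^2\delta$, unless the curvature invariant $|\mathrm{Rm}|^2-|\Ric|^2+\triangle R$ vanishes identically. The remaining cases are described by a sequence of local differential operators, and are listed explicitly for compact manifolds of dimension at most three. Higher order amplitudes attain the rate $\delta^s$. The previously known rate was $\delta^{1/2}$, on compact manifolds and with a loss of $3/2$ derivatives.
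\end{abstract}

\section{Introduction}
\subsection{Main theorem}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n$, without boundary and of bounded geometry. This means that the injectivity radius $\mathrm{inj}(M)$ is positive and that the curvature tensor is bounded together with all its covariant derivatives. Every compact manifold is an example. We write $C_b^\infty$ for smooth functions with bounded covariant derivatives of all orders. For a real potential $V\in C_b^\infty(M)$ and $\hbar\in(0,1]$ we consider the Schr\"odinger equation
\[
i\hbar\frac{\partial u}{\partial t}=\tilde H_\hbar u,\qquad
\tilde H_\hbar=-\frac{\hbar^2}{2}\triangle+V+\frac{\hbar^2}{12}R,
\]
where $R$ is the scalar curvature. We ask how well the propagator $U_\hbar(t)=e^{-it\tilde H_\hbar/\hbar}$ is approximated by Feynman's time-sliced integrals \cite{Feynman}. The curvature term is due to DeWitt \cite{DeWitt}.

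On Euclidean spaces, Fujiwara \cite{Fujiwara79,Fujiwara80} proved convergence in the operator norm on $L^2$, with errors of arbitrarily high order for suitably corrected amplitudes. See also Nicola \cite{Nicola} and Ichinose \cite{Ichinose}. On curved spaces, Miyanishi \cite{Miyanishi14,Miyanishi15} treated the free particle on compact locally symmetric spaces of rank one, and Fukushima \cite{Fukushima} treated smooth potentials on arbitrary compact manifolds. Other amplitudes are discussed in \cite{FukushimaRIMS}, and a different construction on compact Lie groups is given in \cite{DMM}. For the heat equation we refer to B\"ar and Pf\"affle \cite{BP} and to Ludewig \cite{Ludewig}.

We work with the approximation of \cite{Fukushima}. Let $d$ be the Riemannian distance. Fix $0<\ell_0<\ell_1<\mathrm{inj}(M)$ and $\chi\in C_b^\infty(M\times M;[0,1])$ such that
\[
\chi=1\ \text{ for } d(x,y)\leq \ell_0,\qquad \chi=0\ \text{ for } d(x,y)\geq \ell_1 .
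\]
For small $t>0$ and $d(x,y)\leq\ell_1$, the Hamiltonian $|\xi|^2/2+V(x)$ has a unique classical path of lowest energy from $y$ to $x$ in time $t$ (Section \ref{sec_cm}). Let $S(t,x,y)$ be its action, and let
\[
D(t,x,y)=(\det g(x))^{-1/2}(\det g(y))^{-1/2}\,|\det \partial_x\partial_yS(t,x,y)|
\]
be the Morette--Van Vleck determinant. Put
\[
E_\hbar(t)u(x)=\frac{1}{(2\pi i\hbar)^{n/2}}\int_M\chi(x,y)\sqrt{D(t,x,y)}\,e^{iS(t,x,y)/\hbar}u(y)\,\vol(y).
\]
For a partition $\Delta=(t_1,\dots,t_L)$ of $t=t_1+\dots+t_L$, with $t_j>0$, we set $|\Delta|=\max_jt_j$ and $\cE_\hbar(\Delta)=E_\hbar(t_L)\cdots E_\hbar(t_1)$. The Sobolev space $H^r_\hbar$ has the norm $\|(1-\hbar^2\triangle)^{r/2}u\|_{L^2}$. We measure the error by
\begin{align*}
\err_{r,s}(\Delta)&=\|\cE_\hbar(\Delta)-U_\hbar(t)\|_{H_\hbar^{r+s}\to H^r_\hbar},\\
\Err_{r,s}(T,\delta)&=\sup\{\,\err_{r,s}(\Delta)\mid t\leq T,\ |\Delta|\leq\delta\,\}.
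\end{align*}
The main theorem of \cite{Fukushima} states that, if $M$ is compact and $\chi$ is supported close to the diagonal, then
\begin{equation}\label{eq_old}
\err_{0,1+\varepsilon}(\Delta)\leq Ct|\Delta|^\varepsilon\qquad(0<\varepsilon\leq 1/2,\ t\leq T).
\end{equation}
To our knowledge this is the best estimate available so far.

The true size of the error is governed by local quantities. We shall see that there are unique differential operators $A_k$ of order at most $k$, polynomial in $\hbar$ and independent of $\chi$, such that
\begin{equation}\label{eq_defA}
(i\hbar\partial_t-\tilde H_\hbar)E_\hbar(t)u\sim\hbar^2E_\hbar(t)\sum_{k\geq1}t^kA_ku\qquad(t\to+0,\ u\in C_c^\infty(M)).
\end{equation}
Each $A_k$ is obtained by finitely many integrations by parts. The numbers
\[
\nu_k(\hbar)=\|A_k\|_{H^k_\hbar\to L^2}
\]
are bounded on $(0,1]$. We write $X\asymp Y$ if $C^{-1}Y\leq X\leq CY$ with $C$ independent of $\hbar$, $\delta$ and the partition.

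\begin{theo}\label{theo_main}
There exists $t_0\in(0,1]$ such that the following holds for all $r\in\mathbb R$, $s\geq0$ and $T>0$. Here $\hbar\in(0,1]$ is arbitrary, $\Delta$ is any partition of any $t>0$ with $|\Delta|\leq t_0$, and the positive constants $C$, $c$, $\delta_0$ do not depend on $\hbar$, $t$ or $\Delta$.
\begin{enumerate}
\item[(i)] We have
\[
\err_{r,s}(\Delta)\leq Ce^{C\hbar^2t|\Delta|}\Bigl((1+\hbar t)|\Delta|^s+\hbar t\sum_{1\leq k<s}\nu_k(\hbar)|\Delta|^k\Bigr).
\]
\item[(ii)] If $\hbar^2t|\Delta|\leq T$, then $\err_{r,s}(\Delta)\geq c|\Delta|^s$.
\item[(iii)] For $0<\delta\leq\delta_0$,
\[
\Err_{r,s}(T,\delta)\asymp\delta^s+\hbar\sum_{1\leq k<s}\nu_k(\hbar)\delta^k .
\]
\end{enumerate}
\end{theo}

For fixed $\hbar$, the order of convergence is therefore exactly $\min(s,\kappa)$, where $\kappa\in\{1,2,\dots,\infty\}$ is the first index with $A_\kappa\neq0$. The next theorem evaluates the formula in (iii). Put
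\[
Q=|\mathrm{Rm}|^2-|\Ric|^2+\triangle R,\qquad |\mathrm{Rm}|^2=R_{ijkl}R^{ijkl}.
\]

\begin{theo}\label{theo_geometry}
The operator $A_1$ is multiplication by $i\hbar Q/120$. Moreover, the following holds for $r$, $s$, $T$, $\delta$ as in Theorem \ref{theo_main}.
\begin{enumerate}
\item[(i)] If $Q\not\equiv0$, then
\[
\Err_{r,s}(T,\delta)\asymp\delta^s+\hbar\delta^2+\hbar^2\delta .
\]
If $Q\equiv0$, then $\Err_{r,s}(T,\delta)\leq C(\delta^s+\hbar\delta^2)$.
\item[(ii)] Let $M$ be compact and $n\leq3$. Then $Q\equiv0$ if and only if $M$ is flat, or $n=3$ and the sectional curvature is constant. In these cases
\[
\Err_{r,s}(T,\delta)\asymp
\begin{cases}\delta^s+\hbar\delta^2&\text{if $V$ is not constant},\\ \delta^s&\text{if $V$ is constant}.\end{cases}
\]
\end{enumerate}
\end{theo}

\begin{coro}\label{coro}
Fix $\hbar\in(0,1]$ and $r\in\mathbb R$.
\begin{enumerate}
\item[(i)] For $u\in H^r_\hbar$ we have $\cE_\hbar(\Delta)u-U_\hbar(t)u\to0$ in $H^r_\hbar$ as $|\Delta|\to0$, uniformly for bounded $t$.
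\item[(ii)] For $u\in C_c^\infty(M)$ and $t>0$ we have, in $H^r_\hbar$,
\[
\lim_{L\to\infty}L\bigl(E_\hbar(t/L)^L-U_\hbar(t)\bigr)u=\frac{\hbar^2t}{240}\int_0^tU_\hbar(t-\sigma)\,Q\,U_\hbar(\sigma)u\,d\sigma .
\]
\end{enumerate}
\end{coro}

The term $\delta^s$ comes from the cutoff. All the other terms can be removed by correcting the amplitude, as Fujiwara does on Euclidean spaces.

\begin{theo}\label{theo_corrected}
Let $\beta_j(t,x,y)$ be the solutions of the transport equations \eqref{eq_beta}. Define $\cE_\hbar^{(N)}(\Delta)$ in the same way as $\cE_\hbar(\Delta)$, with $\sqrt D$ multiplied by $1+\sum_{j=1}^N(i\hbar t)^j\beta_j$. Then for $r\in\mathbb R$, $0\leq s\leq N$, $T>0$ and every partition of $t\leq T$ with $|\Delta|\leq t_0$,
\[
\|\cE^{(N)}_\hbar(\Delta)-U_\hbar(t)\|_{H^{r+s}_\hbar\to H^r_\hbar}\asymp|\Delta|^s .
\]
\end{theo}

We compare these results with \eqref{eq_old}. Since $\nu_1\leq C\hbar$, Theorem \ref{theo_main} gives
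\[
\err_{r,s}(\Delta)\leq Ce^{C\hbar^2t|\Delta|}\bigl(|\Delta|^s+\hbar t|\Delta|^{\min(s,2)}+\hbar^2t|\Delta|\bigr).
\]
This implies \eqref{eq_old}, because $|\Delta|\leq t$. It also gives norm convergence with an arbitrarily small loss of derivatives, and first order convergence with the loss of one derivative. Theorem \ref{theo_main} (ii) with $s=0$ excludes norm convergence without loss on every manifold. For the sphere this was observed in \cite{Miyanishi14}.

The target space may be any Sobolev space. In particular, Corollary \ref{coro} applies to $u=\delta_y$ with $r<-n/2$, so the finite-dimensional integrals themselves converge to the fundamental solution in $H^r_\hbar$. The estimates hold for all times, and the exponential factor is attained on $S^2$ (see the end of Section \ref{sec_red}). When $Q\equiv0$ and $M$ is noncompact or $n\geq4$, Theorem \ref{theo_main} still gives the exact rate, but we do not classify the possible values of $\kappa$.

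\subsection{Outline of the proof}

As in \cite{Ichinose,Fukushima}, and in the spirit of Chernoff \cite{Chernoff}, we deduce convergence from two properties of a single step.
\begin{itemize}
\item \emph{Stability}: the norm of $E_\hbar(t)$ is at most $1+O(\hbar^2t^2)$ on every Sobolev space. The bound in \cite{Fukushima} is $1+O(\hbar t)$ on $L^2$.
\item \emph{Consistency}: the expansion \eqref{eq_defA} holds with a loss of one derivative for each power of $t$, and the derivatives of $\chi$ contribute $O((\hbar t)^\infty)$ on states of momentum at most $c_0/t$.
\end{itemize}
Summing the cutoff errors of all steps would lose a power of $|\Delta|$. We avoid this by splitting the initial state once, at momentum $c_0/|\Delta|$, so that the cutoff error is paid only once. The link between time $t$ and momentum $1/t$ is familiar from \cite{BGT}, and spectral projections appear in \cite{Miyanishi15}. Stability on all Sobolev spaces is also the source of the lower bounds.

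Section \ref{sec_red} reduces Theorem \ref{theo_main} and Corollary \ref{coro} to these two properties. Section \ref{sec_cm} treats the classical mechanics, and Section \ref{sec_osc} the oscillatory integral operators. Stability and consistency are proved in Section \ref{sec_sc}. Theorems \ref{theo_geometry} and \ref{theo_corrected} are proved in Section \ref{sec_coeff}.

\section{Reduction to stability and consistency}\label{sec_red}

From now on we omit the subscript $\hbar$. Fix $\mu$ such that $V+\hbar^2R/12+\mu\geq1$ for all $\hbar\in[0,1]$, and put
\[
\Lambda=(\tilde H+\mu)^{1/2}\geq1,\qquad\|u\|_r=\|\Lambda^ru\|_{L^2},\qquad\Pi(\lambda)=1_{[0,\lambda]}(\Lambda).
\]
The corresponding operator norms are denoted by $\|\cdot\|_{r\to r'}$. The propagator $U(t)$ preserves each $\|\cdot\|_r$ and commutes with $\Pi(\lambda)$.

Let $\Diff^k$ be the set of families $\sum_{p=0}^k\hbar^pW_p$, where $W_p$ is a differential operator of order at most $p$ with $C_b^\infty$ coefficients independent of $\hbar$. We use the following standard facts.
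\begin{itemize}
\item $C_c^\infty(M)$ is dense in every $H^r_\hbar$.
\item $\|\cdot\|_r$ is equivalent to the norm of $H^r_\hbar$, uniformly in $\hbar$.
\item $\|W\|_{r+k\to r}\leq C$ and $\hbar^{-1}[\tilde H,W]\in\Diff^{k+1}$ for $W\in\Diff^k$.
\end{itemize}
For $\hbar=1$ see \cite[Appendix 1]{Shubin}. Uniformity in $\hbar$ follows from $\hbar^p(1+\lambda)^{p/2}\leq(1+\hbar^2\lambda)^{p/2}$ for $\lambda\geq0$, together with duality and interpolation.

Every $W\in\Diff^k$ can be written uniquely as $\sum_{p\leq k}\langle c_p(\hbar),(\hbar\nabla)^p\rangle$ with symmetric tensor fields $c_p(\hbar)$. We put $|W|=\sum_p\sup_M|c_p(\hbar)|$.

\begin{lemm}\label{lemm_norm}
Let $W\in\Diff^k$ and $r'\geq r+k$. Then, uniformly in $\hbar$,
\[
\|W\|_{r'\to r}\asymp|W|,\qquad\|\hbar^{-1}[\tilde H,W]\|_{r+k+1\to r}\leq C|W| .
\]
\end{lemm}

\begin{proof}
The tuple $(c_0(\hbar),\dots,c_k(\hbar))$ is polynomial in $\hbar$, so it stays in a fixed finite-dimensional space $\mathcal V$ of $C_b^\infty$ tensor fields. On $\mathcal V$ the supremum norm dominates every $C^N$ norm. This gives the upper bounds.

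If the lower bound failed, we would have a sequence $\hbar\to\hbar_*$ and unit vectors of $\mathcal V$, converging to some $c\neq0$, such that the norms of the associated operators tend to zero. If $\hbar_*>0$, the limit operator vanishes on $C_c^\infty$, so $c=0$. If $\hbar_*=0$, we test on $u=\phi e^{i\psi/\hbar}$ with $\phi\in C_c^\infty$ and $\psi$ smooth and real. These functions are bounded in every $\|\cdot\|_r$. Pairing with $u$ gives $\int\sum_p\langle c_p,(i\,d\psi)^{\otimes p}\rangle|\phi|^2\,\vol=0$ for all $\phi$ and $\psi$, and again $c=0$.
\end{proof}

We now state the properties of one step, which are proved in Sections \ref{sec_osc} and \ref{sec_sc}. Put $G(t)=(i\hbar\partial_t-\tilde H)E(t)$.

\begin{prop}\label{prop_initial}
Let $u\in C_c^\infty(M)$ and fix $\hbar$. Then $E(t)u(x)$ is smooth on $(0,t_0]\times M$, its support in $x$ stays in a compact set, and $E(t)u\to u$ in $L^2$ as $t\to+0$.
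\end{prop}

\begin{theo}\label{theo_sc}
There exist $t_0\in(0,1]$, $c_0>0$ and $A_k\in\Diff^k$ such that the following holds for $r\in\mathbb R$ and all integers $m\geq1$, uniformly in $t\in(0,t_0]$ and $\hbar\in(0,1]$.
\begin{enumerate}
\item (Stability) $\|E(t)\|_{r\to r}\leq1+C\hbar^2t^2$ and $\|E(t)\|_{r-2\to r}\leq Ct^{-2}$.
\item (Consistency) $G(t)=G_1(t)+G_2(t)$, where $G_1$, $G_2$ do not depend on $m$ and
\begin{gather*}
\Bigl\|G_1(t)-\hbar^2E(t)\sum_{1\leq k<m}t^kA_k\Bigr\|_{r+m\to r}\leq C\hbar^2t^m,\\
\|G_2(t)\|_{r+m\to r}\leq C\hbar t^{m-1},\qquad\|G_2(t)\Pi(c_0/t)\|_{r\to r}\leq C\hbar^2t^m .
\end{gather*}
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Let $m=\max(1,\lceil s\rceil)$, so that a positive integer $k$ satisfies $k<s$ exactly when $k<m$. Put
\[
\omega(\tau)=\sum_{1\leq k<m}\nu_k\tau^k,\qquad A(\tau)=\sum_{1\leq k<m}\frac{\tau^k}{k+1}A_k,\qquad B(\tau)=U(-\tau)E(\tau).
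\]

\textbf{Step 1: one time step.} Proposition \ref{prop_initial} gives Duhamel's formula
\[
B(\tau)-1=-\frac i\hbar\int_0^\tau U(-\sigma)G(\sigma)\,d\sigma
\]
on $C_c^\infty$. It extends by density, since $\|G(\sigma)\|_{r+1\to r}\leq C\hbar$ by consistency. In particular, for every $r$,
\begin{equation}\label{eq_B1}
\|B(\tau)-1\|_{r+1\to r}\leq C\tau .
\end{equation}
If $v=\Pi(c_0/\tau)v$, then $v=\Pi(c_0/\sigma)v$ for all $\sigma\leq\tau$. Hence Theorem \ref{theo_sc} and Lemma \ref{lemm_norm} give
\begin{equation}\label{eq_low}
\|(E(\tau)-U(\tau))v\|_r\leq C\hbar\tau\Bigl(\sum_{1\leq k<m}\nu_k\tau^k\|v\|_{r+k}+\tau^m\|v\|_{r+m}\Bigr).
\end{equation}
The main term in Duhamel's formula is $-i\hbar\sum_k\int_0^\tau\sigma^kB(\sigma)A_k\,d\sigma$. We replace $B(\sigma)$ by $1$ using \eqref{eq_B1}, and we estimate $G_2$ with $m+1$ in place of $m$. The result is
\begin{equation}\label{eq_B2}
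\|B(\tau)-1+i\hbar\tau A(\tau)\|_{r+m+1\to r}\leq C\tau\bigl(\hbar\tau\omega(\tau)+\tau^m\bigr).
\end{equation}
Finally, by stability, any product of factors of $\cE(\Delta)$ has norm at most
\begin{equation}\label{eq_prod}
\prod_j(1+C\hbar^2t_j^2)\leq e^{C\hbar^2t|\Delta|}
\end{equation}
with respect to $\|\cdot\|_r$.

\textbf{Step 2: proof of (i).} Let $\delta=|\Delta|$, $\|u\|_{r+s}=1$ and $v=\Pi(c_0/\delta)u$. Then $\|u-v\|_r\leq C\delta^s$, so \eqref{eq_prod} shows that $u-v$ contributes at most $Ce^{C\hbar^2t\delta}\delta^s$ to the error. For $v$ we use
\[
\cE(\Delta)-U(t)=\sum_{j=1}^LE(t_L)\cdots E(t_{j+1})\bigl(E(t_j)-U(t_j)\bigr)U(t_{j-1}+\dots+t_1).
\]
The vector $U(t_{j-1}+\dots+t_1)v$ lies in the range of $\Pi(c_0/t_j)$ and has the same Sobolev norms as $v$. Moreover $\|v\|_{r+k}\leq1$ for $k<m$, and $\delta^m\|v\|_{r+m}\leq C\delta^s$. By \eqref{eq_low} and \eqref{eq_prod}, the $j$th term applied to $v$ has norm at most $Ce^{C\hbar^2t\delta}\hbar t_j(\omega(\delta)+\delta^s)$. Summing over $j$ proves (i).

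\textbf{Step 3: proof of (ii).} We apply the second stability estimate to a longest step and \eqref{eq_prod} to the factors before and after it. This gives
\[
\|\cE(\Delta)\|_{r-2\to r}\leq C|\Delta|^{-2}.
\]
Fix $0\neq\phi\in C_c^\infty$ supported in a chart, and let $u=\phi e^{i\lambda x_1/\hbar}$ with $\lambda\geq1$. For integers $k\geq0$, differentiation gives $\|u\|_{2k}\leq C\lambda^{2k}$. Integration by parts in $x_1$ gives $|\langle u,v\rangle|\leq C\lambda^{-2k}\|v\|_{2k}$, that is, $\|u\|_{-2k}\leq C\lambda^{-2k}$. By interpolation and the inequality $\|u\|_0^2\leq\|u\|_{r'}\|u\|_{-r'}$, we obtain $\|u\|_{r'}\asymp\lambda^{r'}$ for every $r'$, uniformly in $\lambda$ and $\hbar$. Hence
\[
\|(\cE(\Delta)-U(t))u\|_r\geq\lambda^r\bigl(c-C(\lambda|\Delta|)^{-2}\bigr).
\]
Take $\lambda$ to be a large fixed multiple of $1/|\Delta|$ and divide by $\|u\|_{r+s}$. This proves (ii).

\textbf{Step 4: proof of (iii).} The upper bound follows from (i), and (ii) gives $\Err_{r,s}(T,\delta)\geq c\delta^s$. It remains to prove $\Err_{r,s}(T,\delta)\geq c\hbar\omega(\delta)$ when $m\geq2$.

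Consider $L$ steps of length $\tau$, with $t=L\tau\leq T$. Put $B_j=U(-j\tau)B(\tau)U(j\tau)$ and $F_j=U(-j\tau)E(\tau)^j$. Then $F_{j+1}=B_jF_j$, so
\begin{equation}\label{eq_F}
F_L-1=\sum_{j=0}^{L-1}(B_j-1)F_j .
\end{equation}
For $j\leq L$ and every $r'$, \eqref{eq_prod} gives $\|F_j\|_{r'\to r'}\leq C$. Then \eqref{eq_B1} and \eqref{eq_F} give $\|F_j-1\|_{r'+1\to r'}\leq Ct$. The commutator estimate of Lemma \ref{lemm_norm} gives
\[
\|U(-j\tau)A(\tau)U(j\tau)-A(\tau)\|_{r+m\to r}\leq Ct\omega(\tau).
\]
Inserting these bounds and \eqref{eq_B2} in \eqref{eq_F}, we find
\begin{equation}\label{eq_FL}
\|F_L-1+i\hbar tA(\tau)\|_{r+m+1\to r}\leq C_1t\bigl(\hbar t\omega(\tau)+\tau^m\bigr).
\end{equation}

By Lagrange interpolation, a polynomial $\sum_{k<m}\tau^kp_k$ with coefficients in a normed space has norm at least $c\sum_k\delta^k\|p_k\|$ at some $\tau\in[\delta/2,\delta]$, where $c>0$ depends only on $m$. Together with Lemma \ref{lemm_norm}, this gives a $\tau\in[\delta/2,\delta]$ such that
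\[
\|A(\tau)\|_{r+m+1\to r}\geq c_1\omega(\delta).
\]
Put $t_*=\min(T,c_1/(2C_1))$ and $\delta_0=\min(t_0,t_*/2)$. For $\delta\leq\delta_0$ we can choose $L$ with $t_*/2\leq L\tau\leq t_*$. Since $s\leq m$, \eqref{eq_FL} yields
\[
C\,\Err_{r,s}(T,\delta)\geq\|F_L-1\|_{r+m+1\to r}\geq\frac{c_1t_*}4\hbar\omega(\delta)-C_1t_*\delta^m .
\]
As $\delta^m\leq\delta^s\leq C\,\Err_{r,s}(T,\delta)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Part (i) follows from Theorem \ref{theo_main} (i), \eqref{eq_prod} and the density of $C_c^\infty$. For (ii) we use the formula $A_1=i\hbar Q/120$, proved in Section \ref{sec_sc}. Then \eqref{eq_B2} with $m=2$ reads
\begin{equation}\label{eq_BQ}
\Bigl\|B(\tau)-1-\frac{\hbar^2\tau^2}{240}Q\Bigr\|_{r+3\to r}\leq C\tau^3 .
\end{equation}
Let $\tau=t/L$. By Theorem \ref{theo_main}, $F_ju=u+O(\tau)$ in every Sobolev norm, uniformly in $j\leq L$. Thus \eqref{eq_F} gives
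\[
L(F_L-1)u=\frac{\hbar^2t}{240}\,\tau\sum_{j=0}^{L-1}U(-j\tau)QU(j\tau)u+O(\tau).
\]
We let $L\to\infty$ in this Riemann sum and apply $U(t)$.
\end{proof}

\begin{rema*}
Let $M$ be the unit sphere $S^2$, $V=0$, and let $\chi$ depend only on $d(x,y)$. Then $E(\tau)$ depends only on $\hbar\tau$ and commutes with rotations, so the constants are eigenfunctions. Since $Q=2$, \eqref{eq_BQ} with $\hbar=1$ shows that the eigenvalue has modulus $1+(\hbar\tau)^2/120+O((\hbar\tau)^3)$. Hence $\|E(\tau)^L\|_{r\to r}\geq e^{c\hbar^2t\tau}$ for $t=L\tau$ and small $\tau$. So neither the stability bound nor the exponential factor in Theorem \ref{theo_main} can be improved in general.
\end{rema*}

\section{Classical mechanics near the diagonal}\label{sec_cm}

\subsection{The lowest energy path}

We use the rescaling of \cite[Section 3]{Fukushima}. In normal coordinates of any fixed radius less than $\mathrm{inj}(M)$, the metric, its inverse and the changes of coordinates have uniformly bounded derivatives \cite[Appendix 1]{Shubin}. All bounds on derivatives below refer to such coordinates. Fix $\ell_1<\ell_2<\ell_3<\mathrm{inj}(M)$.

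Dividing time by $t$ and multiplying momentum by $t$ turns a classical path of duration $t$ into a path of duration $1$ for $H_t=|\xi|^2/2+t^2V(x)$. Let $q(t,y,\eta)$ be the position at time $1$ of the $H_t$-path starting at $(y,\eta)$. This is defined for $t$ of either sign.

\begin{lemm}\label{lemm_path}
If $t_0$ is small and $|t|\leq t_0$, then $\eta\mapsto q(t,y,\eta)$ is a diffeomorphism from $\{|\eta|<\ell_3\}$ onto an open set containing $\{x\mid d(x,y)\leq\ell_2\}$. This map and its inverse have uniformly bounded derivatives in all variables.
\end{lemm}

\begin{proof}
In normal coordinates centred at $y$ we have $q(0,y,\eta)=\eta$. By smooth dependence on parameters, $q(t,y,\eta)-\eta=O(t^2)$ in every $C^k$ norm, uniformly in $y$. A $C^1$-small perturbation of the identity on a ball is a diffeomorphism onto its image, and this image contains any fixed smaller ball. The bounds for the inverse follow from the inverse function theorem.
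\end{proof}

Let $\Omega=\{(t,q(t,y,\eta),y)\mid|t|\leq t_0,\ y\in M,\ |\eta|<\ell_3\}$. For $(t,x,y)\in\Omega$ with $t>0$, the lemma gives exactly one classical path from $y$ to $x$ in time $t$ with initial momentum less than $\ell_3/t$. It is the lowest energy path. The functions
\[
\Phi=tS,\qquad a=\sqrt{t^nD}
\]
extend smoothly to $\Omega$ with bounded derivatives, because $\Phi$ is the action of the rescaled path. They are even in $t$, and $a$ is bounded below by a positive constant. The initial momentum of the rescaled path is $-d_y\Phi$ and its final momentum is $d_x\Phi$. At $t=0$,
\[
\Phi(0,x,y)=d(x,y)^2/2,\qquad a_0(x,y):=a(0,x,y)=\theta(x,y)^{-1/2},
\]
where $\theta$ is the volume density in normal coordinates centred at $y$.

For $d(x,y)\leq\ell_2$ and small $t_0$, the reversed path also has initial momentum less than $\ell_3$. Hence $\Phi$ and $a$ are symmetric in $(x,y)$ on this set, and $y=q(t,x,-d_x\Phi(t,x,y))$. Since $q$ is Lipschitz in $\eta$,
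\begin{equation}\label{eq_twist}
d(y,z)\leq C|d_x\Phi(t,x,y)-d_x\Phi(t,x,z)|\qquad(d(x,y),d(x,z)\leq\ell_2).
\end{equation}

The Hamilton--Jacobi equation and conservation of energy give
\begin{equation}\label{eq_hj}
\begin{split}
e:=\Phi-t\partial_t\Phi+\mu t^2&=\tfrac12|d_x\Phi|^2+t^2(V(x)+\mu)\\
&=\tfrac12|d_y\Phi|^2+t^2(V(y)+\mu).
\end{split}
\end{equation}
Put $c_0=\ell_0/4$. As $e=d^2/2+O(t^2)$, we may assume that
\begin{equation}\label{eq_epos}
e\geq4c_0^2\qquad\text{for }\ell_0\leq d(x,y)\leq\ell_1 .
\end{equation}

\subsection{The Morette--Van Vleck determinant}

For fixed $y$, the measure $D\,\vol(x)$ is the image of Lebesgue measure on the initial momenta. It is therefore transported by the velocity field $\nabla_xS$, so $\partial_tD+\mathrm{div}_x(D\nabla_xS)=0$. Equivalently,
\begin{equation}\label{eq_transport}
X_x\log a+\tfrac12\triangle_x\Phi=\gamma:=\frac n2-t\partial_t\log a,\qquad X_x:=\langle\nabla_x\Phi,\nabla_x\,\cdot\,\rangle .
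\end{equation}
We also put
\[
\cL_xb=\frac{\triangle_x(ab)}{2a}-\frac{R(x)}{12}b,\qquad\rho=\cL_x1 ,
\]
and define $X_y$, $\cL_y$ by exchanging $x$ and $y$. The function $\rho$ is even in $t$. It is proved in \cite{Miyanishi15,Fukushima} that $\rho(0,y,y)=0$. We need two more orders.

\begin{prop}\label{prop_rho}
We have $\rho(0,x,y)=O(d(x,y)^2)$ and $\triangle_x\rho(0,x,y)|_{x=y}=Q(y)/60$.
\end{prop}

\begin{proof}
In normal coordinates centred at $y$ one has \cite{Gray}
\[
\theta=1-\tfrac16R_{ij}x^ix^j-\tfrac1{12}\nabla_kR_{ij}x^ix^jx^k+O(|x|^4).
\]
Thus $a_0=1+\frac1{12}R_{ij}x^ix^j+\frac1{24}\nabla_kR_{ij}x^ix^jx^k+O(|x|^4)$. By the contracted Bianchi identity,
\[
\triangle_xa_0=\tfrac16R(y)+\tfrac1{24}(2\nabla_kR+4\nabla^iR_{ik})x^k+O(|x|^2)=\tfrac16R(x)+O(|x|^2).
\]
This proves the first claim.

For a smooth function $F$, the heat coefficients $w_k$ of $\triangle+F$ are defined by $w_0=1$ and $(k+x\cdot\partial_x)w_k=a_0^{-1}(\triangle_x+F(x))(a_0w_{k-1})$. The classical formula for the second coefficient (\cite{Gilkey}, \cite[Section 4.1]{Vassilevich}) is
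\[
360\,w_2(y,y)=60\triangle F+60RF+180F^2+12\triangle R+5R^2-2|\Ric|^2+2|\mathrm{Rm}|^2 .
\]
For $F=-R/6$ it gives $w_2(y,y)=Q(y)/180$, and the first transport equation is $(1+x\cdot\partial_x)w_1=2\rho(0,x,y)$. So $w_1=O(|x|^2)$, and the quadratic part of $w_1$ is $2/3$ times that of $\rho(0,\cdot,y)$. The second transport equation at $x=y$ now reads $2w_2=\triangle_xw_1=\frac23\triangle_x\rho$, which proves the second claim.
\end{proof}

\section{Estimates for oscillatory integral operators}\label{sec_osc}

\subsection{Key estimates}

Let $\cA$ be the space of $b\in C_b^\infty([-t_0,t_0]\times M\times M)$ that vanish for $d(x,y)\geq\ell_1$. Let $\cA_0$ be the subspace of those that also vanish for $d(x,y)\leq\ell_0$. For $t\in(0,t_0]$ we write $h=\hbar t$ and
\[
I[b]u(x)=\frac1{(2\pi ih)^{n/2}}\int_M(ab)(t,x,y)\,e^{i\Phi(t,x,y)/h}u(y)\,\vol(y).
\]
Thus $E=E(t)=I[\chi]$. The constants in the next three theorems are independent of $t$ and $\hbar$, and are uniform on bounded sets of amplitudes.

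\begin{theo}\label{theo_bounded}
\begin{enumerate}
\item[(i)] For $b\in\cA$ and $r\in\mathbb R$, $\|I[b]\|_{r\to r}\leq C$ and $\|I[b]\|_{r-2\to r}\leq Ct^{-2}$.
\item[(ii)] If $f\in\cA$ is real, then $\|I[\chi+ihf]\|_{0\to0}\leq1+Ch^2$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo_expansion}
For $b\in\cA$ there are unique $A_k[b]\in\Diff^k$, $k\geq0$, such that for all $r$ and $m$
\[
\Bigl\|I[b]-E\sum_{0\leq k<m}t^kA_k[b]\Bigr\|_{r+m\to r}\leq Ct^m .
\]
They have the following properties.
\begin{enumerate}
\item[(i)] If $b\in\cA_0$, then $A_k[b]=0$ for all $k$.
\item[(ii)] Let $b$ be even in $t$ and $b(0,x,y)=O(d(x,y)^2)$. Let $\Theta(y)$ be the Hessian of $b(0,\cdot,y)$ at $y$. Then $A_0[b]=0$, $A_1[b]=\frac{i\hbar}2\mathrm{tr}\,\Theta$, and $A_2[b]+\frac{\hbar^2}2\langle\Theta,\nabla^2\rangle$ has order at most one.
\item[(iii)] If $b$ is even in $t$ and $b(0,\cdot,\cdot)\in\cA_0$, then $A_2[b]$ is multiplication by $\frac12\partial_t^2b(0,y,y)$.
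\end{enumerate}
\end{theo}

\begin{theo}\label{theo_offdiag}
For $b\in\cA_0$, $r\in\mathbb R$ and every $N$, $\|I[b]\Pi(c_0/t)\|_{r\to r}\leq Ch^N$.
\end{theo}

\subsection{Elementary identities}

\begin{proof}[Proof of Proposition \ref{prop_initial}]
Smoothness and the support property are clear. For fixed $\hbar$, the factor $\exp(i(\Phi(t,\cdot,\cdot)-\Phi(0,\cdot,\cdot))/h)$ tends to $1$ in $C^\infty$ as $t\to+0$, and we include it in the amplitude. In normal coordinates centred at $x$ the remaining phase is $|y|^2/2h$. Since $\chi(x,x)=a_0(x,x)=1$, stationary phase gives $E(t)u\to u$ uniformly, hence in $L^2$.
\end{proof}

\begin{lemm}\label{lemm_identities}
For $b\in\cA$,
\begin{align}
t^2\Lambda^2I[b]&=I\bigl[eb-ih(X_x+\gamma)b-h^2\cL_xb\bigr],\label{eq_left}\\
I[b]\,t^2\Lambda^2&=I\bigl[eb-ih(X_y+\gamma)b-h^2\cL_yb\bigr],\label{eq_right}\\
(i\hbar\partial_t-\tilde H)I[b]&=i\hbar t^{-1}I[(t\partial_t+X_x)b]+\hbar^2I[\cL_xb].\label{eq_wkb}
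\end{align}
\end{lemm}

\begin{proof}
Apply $t^2\Lambda^2=-\frac{h^2}2\triangle+t^2(V+\mu)+\frac{h^2}{12}R$ to $abe^{i\Phi/h}$ in the variable $x$, and use \eqref{eq_hj} and \eqref{eq_transport}. This gives \eqref{eq_left}. Since $\Phi$, $a$, $e$ and $\gamma$ are symmetric in $(x,y)$, \eqref{eq_right} follows by transposition. Finally,
\[
i\hbar\partial_tI[b]=I\bigl[t^{-2}(e-\mu t^2)b-i\hbar t^{-1}\gamma b+i\hbar\partial_tb\bigr],
\]
and subtracting $\tilde HI[b]$, computed from \eqref{eq_left}, gives \eqref{eq_wkb}.
\end{proof}

Subtracting \eqref{eq_right} from \eqref{eq_left}, we obtain
\begin{equation}\label{eq_comm}
[\Lambda^2,I[b]]=i\hbar t^{-1}I[(X_y-X_x)b]+\hbar^2I[(\cL_y-\cL_x)b].
\end{equation}

For each small $\epsilon>0$ there is a partition of unity $\sum_\iota\psi_\iota^2=1$ with real $\psi_\iota\in C_c^\infty(B(p_\iota,\epsilon))$, whose derivatives are uniformly bounded, and such that each ball meets a bounded number of the others \cite[Appendix 1]{Shubin}. Split the indices into finitely many classes of pairwise disjoint balls. In each class, sum $\psi_\iota$ times the $l$th vector of the orthonormalized coordinate frame. This produces finitely many $C_b^\infty$ vector fields $Z_j$ with
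\[
\sum_j\langle\xi,Z_j\rangle^2=|\xi|^2\qquad(\xi\in T^*M).
\]
When applied to functions of $(t,x,y)$, the $Z_j$ act in $y$.

\begin{lemm}\label{lemm_division}
Let $b\in\cA$ and $b(0,y,y)=0$ for all $y$. Then
\[
I[b]=t\Bigl(I[b']+\hbar I[b'']+\sum_jI[b_j]\,\hbar Z_j\Bigr),
\]
where $b',b'',b_j\in\cA$ depend linearly and continuously on $b$. They belong to $\cA_0$ if $b$ does.
\end{lemm}

\begin{proof}
We have $d_y\Phi(0,x,y)=-\exp_y^{-1}x$, identifying vectors and covectors. For $d<\ell_0$, Taylor's formula in the variable $\exp_y^{-1}x$ writes $b(0,x,y)$ as a linear combination of the functions $Z_j\Phi(0,x,y)$ with smooth coefficients. For $d>\ell_0/2$ the same is achieved by dividing by $\sum_j(Z_j\Phi)^2=d^2$. We glue the two representations with a cutoff and apply Taylor's formula in $t$. This gives
\[
b=tb'+\sum_j\tilde b_jZ_j\Phi
\]
with the required supports. Since $(Z_j\Phi)e^{i\Phi/h}=-ihZ_je^{i\Phi/h}$, integration by parts gives
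\[
I[\tilde b_jZ_j\Phi]=ihI[\tilde b_j]Z_j+ihI[a^{-1}\mathrm{div}_y(a\tilde b_jZ_j)].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theo_bounded}}

We use the Fefferman--Phong inequality in the following form. If $0\leq p\in C_b^\infty(\mathbb R^{2n})$ and $0<h\leq1$, then the Weyl quantization satisfies
\begin{equation}\label{eq_fp}
p^{\mathrm w}(y,hD_y)\geq-Ch^2\quad\text{on }L^2(\mathbb R^n),
\end{equation}
where $C$ depends only on $n$ and on bounds for finitely many derivatives of $p$. See \cite{FP}, \cite[Theorem 18.6.8]{Hormander} and, for the dependence of the constant, \cite[Theorem 4.1]{Deng}. We suppress the argument $t$.

\textbf{Step 1: boundedness on $L^2$.} The kernel of $I[b]^*I[b]$ is
\[
K(y,z)=\frac1{(2\pi h)^n}\int_M\overline{(ab)(x,y)}\,(ab)(x,z)\,e^{i(\Phi(x,z)-\Phi(x,y))/h}\,\vol(x).
\]
On the support of the integrand, all $x$-derivatives of $\Phi(x,z)-\Phi(x,y)$ are $O(d(y,z))$. Its gradient has length at least $c\,d(y,z)$ by \eqref{eq_twist}. Repeated integration by parts gives
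\begin{equation}\label{eq_kernel}
|K(y,z)|\leq C_Nh^{-n}(1+d(y,z)/h)^{-N}
\end{equation}
for every $N$. Also $K(y,z)=0$ for $d(y,z)>2\ell_1$. Schur's test gives $\|I[b]\|_{0\to0}\leq C$.

\textbf{Step 2: localization.} Let $b=\chi+ihf$. The kernel of the operator $I[b]^*I[b]-\sum_\iota\psi_\iota I[b]^*I[b]\psi_\iota$ is
\[
\frac12K(y,z)\sum_\iota(\psi_\iota(y)-\psi_\iota(z))^2=O\bigl(d(y,z)^2|K(y,z)|\bigr).
\]
By \eqref{eq_kernel} this operator has norm $O(h^2)$. To prove (ii), it therefore suffices to show that
\begin{equation}\label{eq_local}
\|I[b]v\|_0^2\leq(1+Ch^2)\|v\|_0^2\qquad(v\in C_c^\infty(B(p,\epsilon))),
\end{equation}
uniformly in $p\in M$, for one fixed small $\epsilon$.

\textbf{Step 3: the local estimate.} We use normal coordinates centred at $p$, in which $\vol=\theta\,dy$. Fix $\ell'\in(\ell_1,\ell_2)$ and take $\epsilon$ so small that $\ell_1+2\epsilon<\ell'<\ell_2-2\epsilon$. For $|y|,|z|<2\epsilon$ and $|x|<\ell'$, Kuranishi's trick writes
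\[
\Phi(x,z)-\Phi(x,y)=(y-z)\cdot\zeta,\qquad\zeta=-\int_0^1\partial_y\Phi(x,z+\sigma(y-z))\,d\sigma .
\]
Here $\zeta$ is symmetric in $(y,z)$, and $\zeta=x+O(\epsilon+t^2)$ in $C^1$ as a function of $x$. For small $\epsilon$ and $t_0$ we can thus use $\zeta$ as the variable of integration in place of $x$. The inverse map $x=x(y,z,\zeta)$ is symmetric in $(y,z)$ and has uniformly bounded derivatives.

Choose $\phi\in C_c^\infty(\{|y|<2\epsilon\};[0,1])$ equal to $1$ for $|y|\leq\epsilon$, and put $\tilde v=\theta^{1/2}v$. Then
\[
\|I[b]v\|_0^2=\frac1{(2\pi h)^n}\iiint e^{i(y-z)\cdot\zeta/h}\,k(y,z,\zeta)\,\tilde v(z)\overline{\tilde v(y)}\,d\zeta\,dz\,dy,
\]
where
\begin{align*}
k&=\phi(y)\phi(z)\,\overline{b(x,y)}\,b(x,z)\,J,\\
J&=a(x,y)a(x,z)\,\theta(x)\theta(y)^{1/2}\theta(z)^{1/2}\,|\det\partial_x\zeta|^{-1}.
\end{align*}
Extended by zero, $k$ lies in a bounded subset of $C_c^\infty(\mathbb R^{3n})$. The factor $J$ is symmetric in $(y,z)$, and $J=1$ for $y=z$ by the definition of the Morette--Van Vleck determinant.

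Since $\chi$ and $f$ are real, $k=k_0+ihk_1+h^2k_2$, where $k_0$ is symmetric and $k_1$ is antisymmetric in $(y,z)$. Taylor expansion at the midpoint gives
\[
k=p_0\Bigl(\frac{y+z}2,\zeta\Bigr)+\sum_{|\alpha|\leq2}h^{2-|\alpha|}(y-z)^\alpha k_\alpha(y,z,\zeta),
\]
where
\[
p_0(y,\zeta)=\phi(y)^2\chi(x(y,y,\zeta),y)^2\in[0,1].
\]
The $k_\alpha$ have uniformly bounded derivatives and vanish for $\zeta$ outside a fixed ball. After integration in $\zeta$, the sum over $\alpha$ therefore contributes a kernel that is $O(h^{2-n}(1+|y-z|/h)^{-N})$, and so an operator of norm $O(h^2)$. The main term is $\langle p_0^{\mathrm w}(y,hD_y)\tilde v,\tilde v\rangle$. Applying \eqref{eq_fp} to $1-p_0$, we obtain \eqref{eq_local}. This proves (ii).

\textbf{Step 4: Sobolev spaces.} The amplitude $(X_y-X_x)b$ vanishes when $t=0$ and $x=y$. By \eqref{eq_comm} and Lemma \ref{lemm_division}, $[\Lambda^2,I[b]]$ is a finite sum of terms $I[b']W$ with $b'\in\cA$ and $W\in\Diff^2$. Hence, if the first estimate in (i) holds at the index $r$ for all amplitudes, then
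\[
\|I[b]u\|_{r+2}\leq\|I[b]\Lambda^2u\|_r+\|[\Lambda^2,I[b]]u\|_r\leq C\|u\|_{r+2}.
\]
Starting from Step 1, we obtain the estimate for all even $r\geq0$. The transpose of $I[b]$ is $I[b(t,y,x)]$, and $\Lambda$ commutes with complex conjugation. So the estimate holds for negative even $r$ by duality, and for all $r$ by interpolation. The second estimate in (i) follows from the first and \eqref{eq_left}. \qed

\subsection{Proof of Theorem \ref{theo_expansion}}

Write $b=\chi(x,y)b(0,y,y)+\tilde b$. The first term gives $E$ composed with multiplication by $b(0,y,y)$, and Lemma \ref{lemm_division} applies to $\tilde b$. Repeating this for the new amplitudes, we obtain after $m$ rounds
\[
I[b]=E\sum_{0\leq k<m}t^kA_k[b]+t^m\sum_lI[b_l]W_l,
\]
where $A_k[b]\in\Diff^k$ and the last sum is finite, with $b_l\in\cA$ and $W_l\in\Diff^m$. Theorem \ref{theo_bounded} (i) gives the remainder estimate.

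For uniqueness, suppose that $E\sum_{k<m}t^kW_ku=O(t^m)$ in $L^2$ for all $u\in C_c^\infty$. Letting $t\to+0$ and using Proposition \ref{prop_initial}, we find successively $W_0=0$, $W_1=0$, and so on.

If $b\in\cA_0$, all the amplitudes in the construction stay in $\cA_0$. This proves (i). For (iii), write $b=b(0,\cdot,\cdot)+t^2b'$ and use (i).

For (ii), we divide twice as in the proof of Lemma \ref{lemm_division}. Since $b$ and $\Phi$ are even in $t$, this gives
\[
b=\sum_{j,l}b_{jl}\,(Z_j\Phi)(Z_l\Phi)+t^2b',\qquad\sum_{j,l}b_{jl}(0,y,y)\,Z_j\otimes Z_l=\tfrac12\Theta,
\]
with $b_{jl}=b_{lj}$. We insert the identity
\[
(Z_j\Phi)(Z_l\Phi)e^{i\Phi/h}=-h^2Z_jZ_le^{i\Phi/h}+ih(Z_jZ_l\Phi)e^{i\Phi/h}
\]
and integrate by parts. The result is
\[
I[b]=ihI\Bigl[\sum_{j,l}b_{jl}Z_jZ_l\Phi\Bigr]-h^2\sum_{j,l}I[b_{jl}]Z_lZ_j+t^2\sum_lI[b_l']W_l',
\]
where the $W_l'\in\Diff^2$ have order at most one. For $t=0$ and $x=y$ we have $Z_jZ_l\Phi=g(Z_j,Z_l)$. Expanding each $I[\,\cdot\,]$ on the right, we obtain (ii). \qed

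\subsection{Proof of Theorem \ref{theo_offdiag}}

Let $z\in\mathbb C$ with $|z|<3c_0^2$. By \eqref{eq_epos}, $b/(e-z)\in\cA_0$. Formula \eqref{eq_right} gives
\begin{equation}\label{eq_resolvent}
I[b]=I\Bigl[\frac b{e-z}\Bigr](t^2\Lambda^2-z)+hI\Bigl[\bigl(i(X_y+\gamma)+h\cL_y\bigr)\frac b{e-z}\Bigr].
\end{equation}
Iterating $N$ times, we obtain
\[
I[b]=I[b_z](t^2\Lambda^2-z)+h^NI[b_z'],
\]
where $b_z$ and $b_z'$ are holomorphic in $z$ and bounded in $\cA_0$, uniformly in $h$.

On the range of $\Pi=\Pi(c_0/t)$, the spectrum of $t^2\Lambda^2$ lies in $[0,c_0^2]$. Thus $\Pi=(2\pi i)^{-1}\oint(z-t^2\Lambda^2)^{-1}\Pi\,dz$, where the integral is over the circle $|z|=2c_0^2$. It follows that
\[
I[b]\Pi=-\frac1{2\pi i}\oint I[b_z]\Pi\,dz+\frac{h^N}{2\pi i}\oint I[b_z'](z-t^2\Lambda^2)^{-1}\Pi\,dz .
\]
The first integral vanishes by Cauchy's theorem. The second term is $O(h^N)$ by Theorem \ref{theo_bounded} (i). \qed

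\section{Proof of stability and consistency}\label{sec_sc}

\subsection{Proof of stability}

The estimate $\|E\|_{r-2\to r}\leq Ct^{-2}$ is part of Theorem \ref{theo_bounded}. In the rest of this subsection, $O(h^j)$ denotes an operator whose norm $\|\cdot\|_{r\to r}$ is at most $C_rh^j$ for every $r$. This class is invariant under conjugation by $\Lambda^2$. By Theorem \ref{theo_expansion} (i),
\begin{equation}\label{eq_A0}
\|I[b]\Lambda^{-2}\|_{r\to r}\leq Ct^2\qquad(b\in\cA_0).
\end{equation}

We examine the two terms of \eqref{eq_comm} for $b=\chi$. The amplitude $(\cL_y-\cL_x)\chi$ is even in $t$ and equals $\rho(t,y,x)-\rho(t,x,y)$ near the diagonal. By Proposition \ref{prop_rho}, in any chart $\rho(0,x,y)$ is a quadratic form in $x-y$ up to $O(|x-y|^3)$. Hence the difference is $O(d^3)$ at $t=0$. Theorem \ref{theo_expansion} (ii) shows that its coefficients $A_0$ and $A_1$ vanish, so
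\[
\hbar^2I[(\cL_y-\cL_x)\chi]\Lambda^{-2}=O(h^2).
\]

The amplitude $(X_y-X_x)\chi$ is real and belongs to $\cA_0$. The same is true of $f=e^{-1}(X_y-X_x)\chi$, where $e$ is the function in \eqref{eq_hj}. By \eqref{eq_resolvent} with $z=0$, and \eqref{eq_A0},
\[
i\hbar t^{-1}I[(X_y-X_x)\chi]\Lambda^{-2}=ihI[f]+O(h^2).
\]
Therefore
\[
\Lambda^2E\Lambda^{-2}=E+ihI[f]+O(h^2).
\]
Since $f\in\cA_0$, \eqref{eq_comm} and \eqref{eq_A0} also give $\Lambda^2I[f]\Lambda^{-2}=I[f]+O(h)$. By induction on $k\geq0$,
\[
\Lambda^{2k}E\Lambda^{-2k}=I[\chi+ihkf]+O(h^2).
\]
Now Theorem \ref{theo_bounded} (ii) gives $\|E\|_{2k\to2k}\leq1+C_kh^2$.

The transpose of $E$ is the operator of the same kind with the cutoff $\chi(y,x)$. Hence the same bound holds at the index $-2k$. The three lines theorem, applied to $\Lambda^zE\Lambda^{-z}$, extends it to all $|r|\leq2k$ without changing the constant. \qed

\subsection{Proof of consistency}

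By \eqref{eq_wkb} we have $G=G_1+G_2$ with
\[
G_1=\hbar^2I[\cL_x\chi],\qquad G_2=i\hbar t^{-1}I[X_x\chi].
\]
Since $X_x\chi\in\cA_0$, the two estimates for $G_2$ follow from Theorem \ref{theo_expansion} (i) and from Theorem \ref{theo_offdiag} with $N=m+1$.

Put $A_k=A_k[\cL_x\chi]$. The amplitude $\cL_x\chi$ is even in $t$ and equals $\rho$ for $d\leq\ell_0$. Proposition \ref{prop_rho} and Theorem \ref{theo_expansion} (ii) give
\begin{equation}\label{eq_A1}
A_0=0,\qquad A_1=\frac{i\hbar}{120}Q .
\end{equation}
The estimate for $G_1$ is then Theorem \ref{theo_expansion}. This completes the proof of Theorem \ref{theo_sc}. \qed

In particular \eqref{eq_defA} holds, and it determines the $A_k$ by the uniqueness argument above. Two cutoffs differ by an element of $\cA_0$, for suitable $\ell_0$ and $\ell_1$. Changing the cutoff thus changes $E(t)u$ and $G(t)u$ by $O(t^\infty)$, so the $A_k$ do not depend on $\chi$.

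\section{The leading coefficients and their removal}\label{sec_coeff}

\subsection{Proof of Theorem \ref{theo_geometry}}

The formula for $A_1$ is \eqref{eq_A1}. By Lemma \ref{lemm_norm}, $\nu_k\asymp|A_k|$. If $Q\not\equiv0$, then $\nu_1\asymp\hbar$. In this case the Hessian $\Theta$ of $\rho(0,\cdot,y)$ at $y$ is not identically zero, since its trace is $Q/60$. So $\nu_2\asymp1$ by Theorem \ref{theo_expansion} (ii). If $Q\equiv0$, then $\nu_1=0$. As all the $\nu_k$ are bounded, (i) follows from Theorem \ref{theo_main} (iii).

Now let $M$ be compact and $n\leq3$. For $n=1$ we have $Q=0$. Otherwise
\[
Q=\tfrac12R^2+\triangle R\quad(n=2),\qquad Q=3\bigl|\Ric-\tfrac R3g\bigr|^2+\triangle R\quad(n=3).
\]
Integrating over $M$, and using Schur's lemma for $n=3$, we obtain the stated characterization of $Q\equiv0$.

Assume that $Q\equiv0$, and let $K$ be the constant curvature, with $K=0$ for $n\leq2$. We use polar coordinates centred at $y$, with radius $\ell=d(x,y)$. Let $\mathrm{sn}$ be the solution of $\mathrm{sn}''+K\,\mathrm{sn}=0$ with $\mathrm{sn}(0)=0$ and $\mathrm{sn}'(0)=1$. Then $a_0=(\ell/\mathrm{sn}\,\ell)^{(n-1)/2}$. In the flat case $a_0=1$, and for $n=3$ we have $\triangle_xa_0=Ka_0=Ra_0/6$. In both cases $\rho(0,\cdot,\cdot)=0$.

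If $V$ is constant, then $a=a_0$ for all $t$. Hence $\cL_x\chi\in\cA_0$, all the $A_k$ vanish, and the error is comparable to $\delta^s$.

For general $V$ we compute $A_2$. Write
\[
\Phi=\ell^2/2-t^2\phi+O(t^4),\qquad a=a_0\bigl(1+t^2\alpha+O(t^4)\bigr),
\]
and put
\[
P=\triangle_x+2\langle\nabla_x\log a_0,\nabla_x\,\cdot\,\rangle=\partial_\ell^2+\frac{n-1}\ell\partial_\ell+\frac1{\mathrm{sn}^2\ell}\triangle_{S^{n-1}} .
\]
The terms of order $t^2$ in \eqref{eq_hj}, \eqref{eq_transport} and the definition of $\rho$ give
\[
(1+\ell\partial_\ell)\phi=V,\qquad(2+\ell\partial_\ell)\alpha=\tfrac12P\phi,\qquad\rho=\tfrac12t^2P\alpha+O(t^4).
\]
We take means over the spheres centred at $y$ and denote them by a bar. If $\overline V=V(y)+v_2\ell^2+v_4\ell^4+O(\ell^6)$, then
\[
\overline\phi=V(y)+\frac{v_2}3\ell^2+\frac{v_4}5\ell^4+O(\ell^6),\qquad\overline\alpha=\frac n6v_2+\frac{n+2}{10}v_4\ell^2+O(\ell^4).
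\]
By Theorem \ref{theo_expansion} (iii), $A_2$ is multiplication by $\frac12P\alpha|_{x=y}=\frac{n(n+2)}{10}v_4$.

To find $v_4$, we compare the coefficients of $1$ and $\ell^2$ in
\[
\overline{\triangle V}=\Bigl(\partial_\ell^2+(n-1)\Bigl(\frac1\ell-\frac{K\ell}3+O(\ell^3)\Bigr)\partial_\ell\Bigr)\overline V .
\]
This gives $2nv_2=\triangle V$ and $\triangle^2V/(2n)=4(n+2)v_4-\frac23(n-1)Kv_2$. Consequently
\[
A_2=\frac1{80}\,\triangle\Bigl(\triangle+\frac{2(n-1)}3K\Bigr)V .
\]
The number $\frac23(n-1)K$ is not a positive eigenvalue of $-\triangle$. This is clear for $K\leq0$. For $K>0$ the positive eigenvalues are at least $nK$, by Lichnerowicz's theorem. Hence $A_2=0$ only if $V$ is constant. For nonconstant $V$ we thus have $\nu_1=0$ and $\nu_2\asymp1$, and Theorem \ref{theo_main} (iii) completes the proof. \qed

\subsection{Proof of Theorem \ref{theo_corrected}}

Put $\beta_0=1$ and define $\beta_j$ on $\Omega$ by
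\begin{equation}\label{eq_beta}
(j+t\partial_t+X_x)\beta_j=\cL_x\beta_{j-1}\qquad(j\geq1).
\end{equation}
We use $(t,\eta)$ as coordinates for fixed $y$, where $x=q(t,y,\eta)$. The position of the rescaled path at time $\sigma$ is $q(\sigma t,y,\sigma\eta)$, and its final velocity is $\nabla_x\Phi$. Therefore $t\partial_t+X_x$ is the Euler vector field in these coordinates. The unique smooth solution of \eqref{eq_beta} is
\[
\beta_j(t,\eta)=\int_0^1\sigma^{j-1}(\cL_x\beta_{j-1})(\sigma t,\sigma\eta)\,d\sigma,
\]
and it has bounded derivatives.

Let $\beta=\sum_{j=0}^N(ih)^j\beta_j$ and $E^{(N)}(t)=I[\chi\beta]$. By Theorem \ref{theo_bounded} (i), $\|E^{(N)}-E\|_{r\to r}\leq Ch$. Hence Proposition \ref{prop_initial} holds for $E^{(N)}$, and
\[
\|E^{(N)}\|_{r\to r}\leq1+Ch,\qquad\|E^{(N)}\|_{r-2\to r}\leq Ct^{-2}.
\]
In particular, products of these operators are uniformly bounded when the total time is at most $T$.

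By \eqref{eq_wkb} and \eqref{eq_beta},
\[
(i\hbar\partial_t-\tilde H)E^{(N)}=\hbar^2(ih)^NI[\chi\cL_x\beta_N]+i\hbar t^{-1}I\bigl[\beta X_x\chi-ih[\cL_x,\chi]\beta\bigr].
\]
The last amplitude is bounded in $\cA_0$. Duhamel's formula and Theorem \ref{theo_offdiag} give
\[
\|(E^{(N)}(t)-U(t))\Pi(c_0/t)\|_{r\to r}\leq Ch^{N+1}.
\]
We use this in place of \eqref{eq_low} in Step 2 of the proof of Theorem \ref{theo_main}. The resulting upper bound is $C(|\Delta|^s+\hbar^{N+1}t|\Delta|^N)$, which is at most $C|\Delta|^s$ for $s\leq N$ and $t\leq T$. Step 3 of that proof applies without change and gives the lower bound. \qed

\end{document}
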